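# A complete invariant of the embedded topology of stable contact arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the embedded topology of unions of any number of mutually tangent smooth plane curves, in an explicit stable range of degrees. In this range the embedded topology determines the equisingular deformation class up to complex conjugation. It is in turn determined by data on the curve itself: winding numbers, spin structures, and a congruence that comes from the symmetry of resultants. As a first application, we classify the arrangements with contacts of prime order in which no component splits in any Galois cover. They all have the same $G$-combinatorial types, and they are classified by triple symbols subject to one reciprocity law. As a second application, we construct Zariski tuples of three smooth curves which the boundary manifold, together with its map to the fundamental group of the complement, cannot distinguish.

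## 1. Introduction

By a *plane curve* we mean a reduced algebraic curve $\mathcal C$ in the complex projective plane $\mathbb P^2$. Two plane curves have the same *embedded topology* if a homeomorphism of $\mathbb P^2$ maps one onto the other. They then have the same combinatorics (see [17]), but Zariski's sextics [18] show that the converse fails. Curves with a common combinatorics and pairwise different embedded topology form a *Zariski tuple* [1].

Many Zariski tuples have abelian fundamental groups. They have been detected by splitting invariants [3, 15, 16], linking invariants [7] and torsion divisors [2, 12]. Shirane [17] unified the splitting invariants in the *$G$-combinatorial type*, which records the plumbing graph of the preimage of $\mathcal C$ in a Galois cover with group $G$. These invariants can show that two curves differ, but they leave open what happens when they agree. Full classifications are known for special families, such as simple sextics up to diffeomorphism [6], Artal arrangements [16], and a smooth quartic with bitangents and contact conics [14].

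We give a complete invariant for a class of curves with arbitrarily many components of unbounded degrees, any two of which may be tangent.

A *contact arrangement* is a curve $\mathcal C=C_1+\dots+C_r$ with smooth components, no three of which meet. Let $d_j:=\deg C_j$, and let $n_z$ be the intersection number of the two branches at a singular point $z$. Put
$$s_k:=d_1+\dots+d_{k-1},\qquad n_{jk}:=\gcd\{n_z\mid z\in C_j\cap C_k\},\qquad e:=\gcd(d_1,\dots,d_r).$$
We call $\mathcal C$ *stable* if the following hold for all $j<k$:

- (S1) $n_{jk}$ divides $d_k$;
- (S2) $n_z=n_{jk}$ for at least $d_j(s_k+5)$ points $z\in C_j\cap C_k$;
- (S3) $n_z<d_k-s_k$ for all $z\in C_j\cap C_k$.

If every $n_z$ equals $n$, this means that $n\mid d_k$ and $d_k\ge n(s_k+5)$ for $k\ge2$.

Choose general affine coordinates $x,y$. Let $f_i$ be an equation of $C_i$, and let a superscript $a$ denote affine parts. A *winding equivalence* between contact arrangements with the same combinatorics is an orientation-preserving homeomorphism $g\colon\mathcal C\to\mathcal C'$ with $g(C_j^a)=C_j'^a$ for all $j$, such that:

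- (W1) for every $i$ and every loop $\gamma$ in $\mathcal C^a\setminus C_i$, the winding number of $f_i'$ along $g(\gamma)$ equals that of $f_i$ along $\gamma$;
- (W2) on each $C_j^a$, the map $g$ preserves the spin structure given by the nowhere vanishing form $dx\wedge dy/df_j$.

Such a map has a *defect*, an alternating matrix over $\mathbb Z/e$ (Definition 2.1).

**Theorem 1.1.** *For stable contact arrangements $\mathcal C,\mathcal C'$ with the same combinatorics, the following are equivalent:*

1. *$\mathcal C$ and $\mathcal C'$ are equisingular deformation equivalent;*
2. *a homeomorphism of $\mathbb P^2$ maps $\mathcal C$ onto $\mathcal C'$ and preserves the orientations of the components;*
3. *there is a winding equivalence $\mathcal C\to\mathcal C'$ with zero defect.*

*In particular, $\mathcal C$ and $\mathcal C'$ have the same embedded topology if and only if $\mathcal C'$ is a deformation of $\mathcal C$ or of its complex conjugate.*

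The classification becomes numerical in the case where splitting invariants give no information. Let $p$ be a prime, and suppose that $n_z=p$ for all $z$ and $p\mid d_i$ for all $i$. The winding numbers of $f_i$ define a class $\lambda_i\in H^1(\bigcup_{j\ne i}C_j;\mathbb Z/p)$. We call $\mathcal C$ *non-split* if, for each $j$, the restrictions to $C_j$ of the $\lambda_i$ with $i\neq j$ are linearly independent. For distinct $i,j,k$, define the *triple symbol*
$$[i,j,k]:=\langle\lambda_i\cup\lambda_k,[C_j]\rangle=-[k,j,i]\in\mathbb Z/p .$$

**Theorem 1.2.** *Fix such a stable combinatorics, with $r\geq3$ and $C_1$ of genus at least $r-1$.*

1. *The triple symbols satisfy $[i,j,k]+[j,k,i]+[k,i,j]=0$.*
2. *Each system of symbols satisfying these relations belongs to exactly one deformation class of non-split arrangements. Thus there are $N=p^{2\binom r3}$ such classes. They give $(N+1)/2$ embedded topologies if $p$ is odd, and $N$ if $p=2$.*
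3. *All non-split arrangements have the same abelian fundamental group, and the same $G$-combinatorial types for every finite group $G$.*

For example, simply tangent curves of degrees $4,18,54$ give a Zariski $4$-tuple of this kind.

The triple symbols can still be read on the *boundary manifold* $\mathscr B(\mathcal C)$, the boundary of a regular neighborhood of $\mathcal C$. The defect goes beyond it.

**Theorem 1.3.** *For each odd prime $p$ there is a Zariski $\frac{p+1}2$-tuple of stable contact arrangements with three components, any two of which are winding equivalent. For any two members $\mathcal C,\mathcal C'$, there is a homeomorphism $\mathscr B(\mathcal C)\to\mathscr B(\mathcal C')$ which preserves meridians and commutes with the maps to*
$$\pi_1(\mathbb P^2\setminus\mathcal C)=\mathbb Z^3/(d_1,d_2,d_3)=\pi_1(\mathbb P^2\setminus\mathcal C').$$

**Remark 1.4.** Stability is a real restriction. We prove nothing about line arrangements, singular components, or components of comparable degrees.

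The description of families of contact curves by torsion classes comes from [2, 12]. Our use of Janssen's vanishing lattices [9] follows Beauville [4]; the base points of our linear systems require additional arguments. The relation in Theorem 1.2 parallels the relation among triple linking numbers of surface links [5]. Shimada [13] distinguished maximizing sextics by a different invariant beyond the boundary, the transcendental lattice.

Section 2 introduces the defect, and Section 3 proves its topological invariance. In Section 4 we realize winding equivalences by deformations and prove Theorem 1.1. Sections 5 and 6 prove Theorems 1.2 and 1.3. The Appendix contains the facts on symplectic lattices that we use.

## 2. Preliminary

Let $(X:Y:Z)$ be homogeneous coordinates, and put $x=X/Z$, $y=Y/Z$, $L:=\{Z=0\}$ and $o:=(0:1:0)$. We assume that all arrangements are *normalized*: they avoid $o$ and meet $L$ in $\sum d_j$ distinct points. This does not affect deformation classes, because $\mathrm{PGL}_3(\mathbb C)$ is connected. The points of $S:=\operatorname{Sing}\mathcal C\cup(\mathcal C\cap L)$ are the *marked points*. We write $H_1(C_j,S)$ for $H_1(C_j,C_j\cap S)$.

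Let $F_i$ be the equation of $C_i$ with $F_i(0,1,0)=1$, and take $f_i=F_i(x,y,1)$. For $P=(1:y:0)$ write $F_i(P):=F_i(1,y,0)$. The symmetry of resultants gives
$$R_{ik}=(-1)^{d_id_k}R_{ki},\qquad\text{where } R_{ik}:=\prod_{P\in C_k\cap L}F_i(P).\tag{2.1}$$

The spin structure in (W2) corresponds to a quadratic form $q_j$ on $H_1(C_j^a;\mathbb Z/2)$. On a simple closed curve, $q_j$ is $1$ plus the rotation number [10]. It equals $1$ on a vanishing cycle, and $d_j-1$ on a small circle around a point at infinity.

### 2.1. The defect

After an isotopy fixing $S$, a winding equivalence satisfies $x\circ g=x$ near $\mathcal C\cap L$. We always assume this. Then $(f_i'\circ g)/f_i$ extends continuously to $\mathcal C\setminus C_i$, with value $F_i'(g(P))/F_i(P)$ at a point $P$ at infinity. Condition (W1) says that there are continuous functions
$$\theta_i\colon\mathcal C\setminus C_i\to\mathbb R,\qquad 2\pi\theta_i\equiv\arg\frac{f_i'\circ g}{f_i}\pmod{2\pi}.$$
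Each $\theta_i$ is unique up to an integer. We call $(g,\theta)$ a *lifted equivalence*. Lifted equivalences are composed by adding the functions $\theta_i$.

**Definition 2.1.** Put
$$\delta_{ik}(g,\theta):=\sum_{P\in C_k\cap L}\theta_i(P)-\sum_{P\in C_i\cap L}\theta_k(P),$$
which is an integer by (2.1). The *defect* of $g$ is the matrix $(\delta_{ik})$ modulo $e$.

The defect does not depend on $\theta$. It does not depend on the preliminary isotopy either, since a Dehn twist around $P$ changes $\theta_i(P)$ by $\pm d_i$. The integers $\delta_{ik}$ are additive under composition.

For distinct $i,j,k$ put
$$E_j(i,k):=\sum_{z\in C_j}\big(\operatorname{ord}_z(f_k)\,\theta_i(z)-\operatorname{ord}_z(f_i)\,\theta_k(z)\big),$$
where orders are taken on $C_j$ and terms of order zero are omitted. In the cyclic sum the finite points cancel, so
$$E_j(i,k)+E_k(j,i)+E_i(k,j)=-(d_k\delta_{ij}+d_i\delta_{jk}+d_j\delta_{ki}).\tag{2.2}$$

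**Lemma 2.2.** *Every lifted equivalence satisfies $E_j(i,k)=0$.*

*Proof.* After an isotopy fixing $S$, we may assume that $g|_{C_j}$ is smooth, and holomorphic near the marked points. Then $\theta_i$ and $\theta_k$ extend smoothly over $C_j$.

Put $\alpha_i:=d\arg f_i/2\pi$. The real part of $d\log f_i\wedge d\log f_k=0$ gives $4\pi^2\alpha_i\wedge\alpha_k=d\log|f_i|\wedge d\log|f_k|$. By Stokes' theorem,
$$\int_{C_j}\alpha_i\wedge\alpha_k=0.\tag{2.3}$$
The same holds on $C_j'$, and $g^*\alpha_i'=\alpha_i+d\theta_i$. Hence $d(\theta_i\alpha_k-\theta_k\alpha_i+\theta_i\,d\theta_k)$ has integral zero over $C_j\setminus S$. By Stokes' theorem this integral is $-E_j(i,k)$. ∎

**Lemma 2.3.** *If $g$ has zero defect, then $\theta$ can be chosen so that all the integers $\delta_{ik}$ vanish.*

*Proof.* Put $d:=(d_1,\dots,d_r)$, and regard $\delta$ as an element of $\bigwedge^2\mathbb Z^r$. By (2.2) and Lemma 2.2, $d\wedge\delta=0$. Since $d/e$ is primitive and $\delta/e$ is integral, $\delta=d\wedge v$ for some $v\in\mathbb Z^r$. Replace $\theta_i$ by $\theta_i+v_i$. ∎

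### 2.2. Transports

Along a path of normalized arrangements with fixed combinatorics, the marked curves form a topologically trivial family. Choose a trivialization which preserves $x$ near $L$, and follow the arguments of the $f_i$ continuously. This gives a lifted equivalence between the end points, which we call a *transport* along the path. By continuity, every transport has $\delta_{ik}=0$.

## 3. Topological invariance

**Proposition 3.1.** *In Theorem 1.1, (2) implies (3).*

*Proof.* Let $h$ be the homeomorphism. It acts trivially on $H_2(\mathbb P^2)$, and $h(C_j)=C_j'$ because the degrees are distinct. Fix an isomorphism $h^*\mathcal O(1)\cong\mathcal O(1)$ of topological line bundles, and use it to pull back sections.

*Step 1: the choice of $g$.* An isotopy of $\mathcal C$ which is constant near the singular points extends to $\mathbb P^2$. So we may assume that $h(\mathcal C\cap L)=\mathcal C'\cap L$, and that $x\circ h=x$ on $\mathcal C$ near these points. There $h^*Z/Z=h^*X/X$, so $h^*Z/Z$ is a continuous map $\mathcal C\to\mathbb C^*$.

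Pushing a point of $C_j\cap L$ around a loop in $C_j\setminus\operatorname{Sing}\mathcal C$ changes the class of this map in $H^1(\mathcal C;\mathbb Z)$ by the dual of the loop, up to sign. These duals generate $H^1(\mathcal C;\mathbb Z)$. We may therefore assume that $h^*Z/Z$ has a logarithm $\eta_0$ on $\mathcal C$.

Since $H^1(\mathbb P^2\setminus C_i;\mathbb Z)=0$, the function $h^*F_i'/F_i$ has a logarithm $\eta_i$ on $\mathbb P^2\setminus C_i$. Thus $g:=h|_{\mathcal C}$ satisfies (W1), with
$$2\pi\theta_i=\operatorname{Im}(\eta_i-d_i\eta_0).\tag{3.1}$$

*Step 2: spin structures.* The bundle $T\mathbb P^2\oplus\mathcal O(1)$ has exactly one spin structure. Over $C_j^a$, the sections $F_j$ and $Z$ identify this bundle with $TC_j\oplus\mathbb C^2$. The induced spin structure on $C_j^a$ is the one in (W2). Indeed, the vector field dual to $dx\wedge dy/df_j$ and a normal field on which $df_j=1$ form a frame of constant determinant, and $\mathrm{SL}_2(\mathbb C)$ is simply connected.

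A spin structure is a trivialization of $w_2$, so it depends only on the underlying oriented spherical fibration. The map $h$ induces a self-equivalence of the spherical fibration of $T\mathbb P^2\oplus\mathcal O(1)$, which preserves its unique spin structure. The above identification is given by $F_j$, by $Z$, and by a retraction of a neighborhood onto $C_j$. The retraction is unique up to homotopy, and $\eta_j,\eta_0$ give homotopies from $F_j,Z$ to $h^*F_j',h^*Z$. Hence $h$ respects the identification up to homotopy, and (W2) holds.

*Step 3: the defect.* Fix $i\ne k$. Let $D\subset\mathcal C$ be a union of small open discs around the points of $\mathcal C\cap L$. Put $D_i:=D\cap C_i$, $K:=\mathcal C\setminus D$ and $W:=\mathbb P^2\setminus K$. The sets $D_i$ and $D_k$ are disjoint and closed in $W$.

The $e$-th roots of $F_i$ in $\mathcal O(d_i/e)$ form a cyclic cover of $W\setminus D_i$. Choose an $e$-th root $\rho_i(P)$ of $F_i(P)$ for each $P\in C_k\cap L$. This trivializes the cover near $D_k$. We obtain a class $\xi_i$ in the first $\mathbb Z/e$-cohomology of $W\setminus D_i$ relative to a neighborhood of $D_k$. Define $\rho_k$ and $\xi_k$ symmetrically. The relative product $\xi_i\cup\xi_k$ is supported away from $D_i\cup D_k$, so it extends by zero to $W$. Put
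$$c:=\langle\xi_i\cup\xi_k,[L]\rangle\in\mathbb Z/e,\qquad \zeta:=\prod_{P\in C_k\cap L}\rho_i(P)\Big/\prod_{P\in C_i\cap L}\rho_k(P).$$

Let $\omega:=\exp(2\pi\sqrt{-1}/e)$. Multiplying one $\rho_i(P)$ by $\omega$ changes $c$ by a universal sign $\epsilon$. By anticommutativity, multiplying one $\rho_k(P)$ by $\omega$ changes $c$ by $-\epsilon$. So $\zeta\omega^{-\epsilon c}$ depends only on the polynomials $F_i(1,y,0)$ and $F_k(1,y,0)$. By (2.1) it is a root of unity. It is therefore constant on the connected space of coprime pairs of monic polynomials of degrees $d_i,d_k$ with simple roots.

The logarithms $\eta_i,\eta_k$ lift $h$ to the covers, and so carry our roots to a choice of roots for $\mathcal C'$. By (3.1), $\zeta'=\omega^{\delta_{ik}}\zeta$. On the other hand, $[L]\in H_2(W)$ is dual to the Euler class in $H^2(\mathbb P^2,K)$ of $\mathcal O(1)$ relative to $Z|_K$. Since $\eta_0$ exists, $h$ preserves this class. Hence $c'=c$. It follows that $\zeta'=\zeta$, that is, $\delta_{ik}\equiv0\pmod e$. ∎

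## 4. Deformations of stable arrangements

We say that $\theta$ *vanishes on $S$* if $\theta_i(z)=0$ for all $i$ and all $z\in S\setminus C_i$. A lifted self-equivalence is *trivial* if it fixes $S$ pointwise, acts trivially on every $H_1(C_j,S)$, and $\theta$ vanishes on $S$. We prove the following by induction on the number of components.

**Theorem 4.1.** *A lifted equivalence between stable arrangements with all $\delta_{ik}=0$ is the composite of a trivial one and a transport.*

In this section $\mathcal C=\mathcal B+C_k$ is stable, and $\mathcal B=C_1+\dots+C_{k-1}$ may be empty.

### 4.1. The vanishing lattice of the last component

Put $m:=d_k-s_k-1$. If $k\geq2$, then $m\ge4$ by (S2). Let $\mathbb A$ be the affine space of curves
$$F_k+ZF_1\cdots F_{k-1}G=0,\qquad \deg G=m.$$
All of them meet $\mathcal B+L$ in the same scheme. Let $\mathbb A^\circ\subset\mathbb A$ be the open set of smooth members.

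Let $U:=H_1(C_k\setminus S)$, with its intersection form $\langle\ ,\ \rangle$ and the quadratic form $q$ induced by $q_k$. Its radical $U_0$ is generated by the small loops $\ell_z$ around the marked points. The winding numbers of $f_1,\dots,f_{k-1}$ define
$$\varphi\colon U\to H_1(\mathbb C^2\setminus\mathcal B)=\mathbb Z^{k-1},\qquad V:=\ker\varphi .$$
For $z\in C_j\cap C_k$ we have $\varphi(\ell_z)=n_z\varepsilon_j$, where $\varepsilon_j$ is the $j$-th basis vector.

The members with a singular point in $\mathbb C^2\setminus\mathcal B$ form an irreducible set, being the image of an affine bundle over $\mathbb C^2\setminus\mathcal B$. Let $\Delta\subset V$ be the set of their vanishing cycles. The other singular members lie on hyperplanes $H_z$, one for each $z\in\mathcal B\cap C_k$ with $n_z\ge2$, which we now describe.

Let $z\in C_j\cap C_k$ and $n:=n_z\geq2$. Choose local coordinates $u$ and $v=f_j$ in which the members have equations
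$$u^n+v\,\kappa(u,v)=0 .$$
The $m$-jet of $\kappa$ is arbitrary, and $H_z=\{\kappa(0,0)=0\}$. A general member of $H_z$ has a node at $z$, whose branches meet $C_j$ with multiplicities $1$ and $n-1$.

On a nearby smooth member, the Milnor annulus of this node contains $z$. Removing $z$ leaves a pair of pants. Its homology has a basis $\ell_z,b_z$, where $b_z$ is a boundary circle of the annulus with $\varphi(b_z)=\varepsilon_j$. The kernel of $\varphi$ on this homology is generated by
$$c_z:=\ell_z-nb_z .$$
Using $b_z$ if $n_z\geq 2$, and $\ell_z$ if $n_z=1$, we see that *$\varphi$ is surjective*.

**Lemma 4.2.** *There is $\beta\in\Delta$ with $\langle\beta,b_z\rangle=1$. The monodromy $M_z$ around $H_z$ acts on $U$ by $w\mapsto w\pm\langle w,b_z\rangle c_z$.*

*Proof.* For $n\ge3$, prescribe $\kappa=v+au-t$ up to order $m$. Rescale $u,v,a,t$ with weights $2,n,n-2,n$. By (S3) the remaining terms tend to zero, and the limit is
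$$v^2+(au-t)v+u^n=0 .$$
Take $a=1$. This curve is a double cover of the $u$-line, branched where $(u-t)^2=4u^n$. For $t$ in an interval $(0,t_0)$, the branch points are simple and exactly three are positive, say $u_1<u_2<u_3$. As $t\to0$, the points $u_1,u_2$ merge and produce the node at $z$. As $t\to t_0$, the points $u_2,u_3$ merge and produce a node with $v\neq0$. The cycles over $[u_1,u_2]$ and $[u_2,u_3]$ meet once, and this persists under small perturbations. Thus we obtain $\beta$.

For $n=2$, take $\kappa=v+(2+a)u-t-u^2$, and rescale $u,u+v,a,t$ with weights $2,3,2,4$. The limit is $(u+v)^2+u(u^2-au+t)=0$. The same argument applies, with $u_1=0$.

On a disc transverse to $H_z$, the critical value of the local equation has order $n$ in $\kappa(0,0)$. So $M_z$ acts on $H_1(C_k)$ as the $n$-th power of the twist along $b_z$. Moreover, $M_z$ is supported in the pair of pants and preserves $\varphi$, so $M_zw-w\in\mathbb Zc_z$. The formula follows, since $b_z\ne0$ in $H_1(C_k)$ by the first part. ∎

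**Lemma 4.3.** *If $d_k\ge4$, then $(V,\Delta)$ is a vanishing lattice which contains an $E_6$ configuration, and $q=1$ on $\Delta$.*

*Proof.* Take $G$ general and consider the members given by $G-tZ^m$, $t\in\mathbb C$. They form a proper family with constant sections $S\cap C_k$, and the complement of these sections is $\mathbb C^2\setminus\mathcal B$. Finitely many members are singular, each with one node. By excision, $V$ is generated by classes in $V$ supported in the Milnor fibers of these nodes. These are vanishing cycles and multiples of the $c_z$. By Lemma 4.2, $c_z=\pm(M_z\beta-\beta)$. So $\Delta$ generates $V$.

Some member has an $E_6$ point in $\mathbb C^2\setminus\mathcal B$. This is clear for $m\geq4$. For $k=1$ and $d_1=4$, add the cube of a general linear form to the leading form of $f_1$. The family $\mathbb A$ deforms this point versally, so $\Delta$ contains an $E_6$ configuration.

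Let $\Gamma$ be the monodromy group of $\mathbb A^\circ$ on $U$, and let $\Gamma_\Delta$ be the normal subgroup generated by the transvections along $\Delta$. By irreducibility, $\Gamma$ is transitive on $\Delta$. Signs cause no problem, since $\Delta$ contains a pair with intersection number $1$.

The group $\Gamma/\Gamma_\Delta$ is a quotient of $\pi_1(\mathbb A\setminus\bigcup H_z)$. Any three of the $H_z$ are independent, so a general plane section of $\bigcup H_z$ is a generic line arrangement. Hence $\Gamma/\Gamma_\Delta$ is abelian and generated by the $M_z$. Each $M_z$ fixes a vanishing cycle, because some member has nodes both at $z$ and in $\mathbb C^2\setminus\mathcal B$. Thus an abelian group acts transitively on $\Delta/\Gamma_\Delta$, and each of its generators has a fixed point. So $\Delta$ is a single $\Gamma_\Delta$-orbit. ∎

Let $\Sigma$ be $C_k$ with small discs around the marked points removed. Glue a connected planar surface $\Pi$ to $\Sigma$ along the whole boundary, and put $\Lambda:=H_1(\Sigma\cup\Pi)$. This is a unimodular symplectic lattice. It contains $U$ and $V$ as primitive sublattices, and $U^\perp=U_0$. We write $T_v$ for the transvection along $v$.

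**Proposition 4.4.** *Let $d_k\geq 4$. Let $T$ be a symplectic automorphism of $\Lambda$ with $(T-1)\Lambda\subset V$ which preserves $q$ on $U$. Then $T|_U$ is the monodromy of a loop in $\mathbb A^\circ$.*

*Proof.* Extend $q$ to $\Lambda$. The map $T$ fixes $V^\perp\supset U_0$ pointwise. The linear form $q\circ T-q$ therefore vanishes on $U$ and on $V^\perp$. So it equals $\langle\,\cdot\,,w\rangle$ for some $w\in(U_0/2U_0)\cap(V/2V)$. Since $q\circ T$ and $q$ have the same Arf invariant, $q(w)=0$.

We claim that $w$ is a sum of reductions of vectors of two kinds: vectors of $U_0\cap V$ with $q=0$, and vectors $c_z$ with $n_z$ even.

If $d_k$ is odd, then all $n_{jk}$ are odd by (S1). So $\varphi(U_0)$ has odd index, and $w$ lifts to $U_0\cap V$.

If $d_k$ is even, write $w$ as a sum of distinct loops $\ell_z$. As $q(w)=0$, an even number of them surround points at infinity. As $\varphi(w)\equiv0 \pmod 2$, for each $j$ an even number surround points $z\in C_j$ with $n_z$ odd. Hence $w$ is a sum of reductions of vectors $\ell_P-\ell_{P'}$, vectors $n_{z'}\ell_z-n_z\ell_{z'}$, and vectors $c_z$ with $n_z$ even. This proves the claim.

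For a vector $v$ of either kind, $T_v$ changes $q$ by $\langle\,\cdot\,,v\rangle$. On $U$ it acts as the identity or as $M_z^{\pm n_z}$. So we may assume that $T$ preserves $q$ on $\Lambda$. By Lemma 4.3 and Lemma A.2, $T$ agrees on $V$ with an element of $\Gamma_\Delta$. Both maps fix $U_0$, and $V+U_0$ has finite index in $U$. So they agree on $U$. ∎

**Corollary 4.5.** *Let $(g,\theta)$ be a lifted self-equivalence of $\mathcal C$ which fixes $S$ pointwise, with $\theta$ vanishing on $S$. Then some loop in $\mathbb A^\circ$ acts on $U$ as $g$ does.*

*Proof.* For $d_k\le2$ there is nothing to prove. For $d_k=3$ we have $k=1$, and $\mathbb A$ is a versal deformation of a $D_4$ singularity. The twists along its vanishing cycles generate the pure mapping class group of the thrice-punctured torus.

Let $d_k\geq4$, and isotope $g|_{C_k}$ to be the identity near $S$. The $\theta_i$ then vanish on $\partial\Sigma$, except that $\theta_j$ may be a nonzero integer near a point $z\in C_j\cap C_k$.

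If $n_z\ge2$, then $f_j\sim-u^{n_z}/\kappa(0,0)$ on the members of $\mathbb A^\circ$. So the transport around $H_z$ changes this integer by $\pm1$, and leaves the other integers unchanged. If $n_z=1$, the Dehn twist along $\ell_z$ does the same, and it acts trivially on $U$.

We may thus assume that all $\theta_i$ vanish on $\partial\Sigma$. Then $\varphi(g\alpha-\alpha)=0$ for every arc $\alpha$ in $\Sigma$ with end points on the boundary. Extend $g$ by the identity of $\Pi$ and apply Proposition 4.4. ∎

### 4.2. Moving the contact points

Let $k\geq2$. Put $C_0:=L$ and $n_{0k}:=1$, and let $S^0$ be the set of marked points of $\mathcal B$. Let $\Xi$ be the union of $o$ and the finite schemes $C_i\cap C_j$ with $0\le i<j<k$. Let $\Xi_j$ be the part of $\Xi$ lying on $C_j$.

On $C_j$ we can write $F_k=\sigma_j^{n_{jk}}$, where $\sigma_j$ is a section of an $n_{jk}$-th root $\mathcal M_j$ of $\mathcal O_{C_j}(d_k)$. The *root datum* of $C_k$ consists of:

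- (a) the invertible section $F_k|_\Xi$, which equals $1$ at $o$;
- (b) the isomorphism classes of its roots $(\mathcal M_j,\sigma_j|_{\Xi_j})$;
- (c) the multiple zeros of the $\sigma_j$.

As $\mathcal B$ and (a) vary, the possible choices of (b) form a finite covering space.

Conversely, fix arbitrary data (a), (b), (c) of the prescribed numerical type. For $j\ge1$, twist $\mathcal M_j$ down by $\Xi_j$ and by the multiple zeros. By (S2) the resulting bundle has degree at least
$$d_j(s_k+5)-d_j(s_k+1-d_j)\ \ge\ 2\operatorname{genus}(C_j)+5 .$$
For $j=0$ the corresponding degree is $m\geq4$. Hence the sections $\sigma_j$ with the given datum form a nonempty affine space $\mathbb A_j$, and they can still be prescribed on any further subscheme of length $4$. In particular, the remaining zeros of a general $\sigma_j$ are simple and distinct from those in (c).

The sections $\sigma_j^{n_{jk}}$ glue to a section on $\mathcal B+L$, which extends to $\mathbb P^2$. The extensions form a space like $\mathbb A$, whose general member is smooth. So the curves $C_k$ with a given root datum form a dense Zariski open subset of an affine bundle over $\prod\mathbb A_j$, and this bundle varies continuously with the datum. We conclude:

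> ($*$) The curves $C_k$ with a given root datum form a nonempty connected set. Every path of pairs ($\mathcal B$, root datum) lifts, after reparametrization, to a path of arrangements with prescribed end points.

**Lemma 4.6.** *Loops with fixed $\mathcal B$ and fixed root datum realize every permutation of the simple zeros of $\sigma_j$. They also realize every motion of these zeros $z$ along classes $\gamma_z\in H_1(C_j\setminus\Xi_j)$ with $\sum\gamma_z=0$. The other $\sigma_i$ can be kept fixed.*

*Proof.* Let $\alpha$ be a path between two simple zeros $z,z'$ which avoids $\Xi_j$ and the multiple zeros. The elements of $\mathbb A_j$ with two distinguished zeros form an affine bundle over the space of pairs of points. So we can move $z$ along $\alpha$ until it is close to $z'$, keeping the moving zeros simple.

Now exchange $z$ and $z'$ by a meridian of the discriminant, and return along the same path in $\mathbb A_j$. In homology, the tracks of $z$ and $z'$ are $\alpha$ and $-\alpha$, and all other tracks are zero. Such motions generate the motions in the statement. ∎

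### 4.3. Proofs of Theorems 4.1 and 1.1

*Proof of Theorem 4.1.* Let $(g,\theta)\colon\mathcal C\to\mathcal C'$ be given. We compose it with transports until it becomes trivial. All $\delta_{ij}$ remain zero.

If $k=1$, the normalized smooth curves form a connected space, and its loops permute the points at infinity arbitrarily. Corollary 4.5 completes this case.

Let $k\ge2$. By induction and ($*$), we may assume that $\mathcal B'=\mathcal B$ and that the restriction of $(g,\theta)$ to $\mathcal B$ is trivial.

*Step 1: joining the two curves.* Move datum (a) from $F_k|_\Xi$ to $F_k'|_\Xi$ so that its argument at each $z\in S^0$ increases by $2\pi\theta_k(z)$. Carry (b) along. We claim that we arrive at datum (b) of $C_k'$.

Fix $j\geq1$ and put $n:=n_{jk}$. Let $\alpha$ be a path in $C_j$ between points $z,z'\in S^0$ which avoids $C_k\cup C_k'$. By the definition of $\theta_k$,
$$\int_\alpha d\arg\frac{f_k'}{f_k}=2\pi\big(\theta_k(z')-\theta_k(z)\big)-\int_{g\alpha-\alpha}d\arg f_k'.$$
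The cycle $g\alpha-\alpha$ is null-homologous in $C_j$. By (S1), the divisor of $f_k'$ on $C_j$ is divisible by $n$. So the last integral lies in $2\pi n\mathbb Z$.

Consequently $f_k'/f_k$ has a rational $n$-th root on $C_j$ whose argument at each $z\in S^0\cap C_j$ is $2\pi\theta_k(z)/n$. This root gives the required isomorphism of data (b).

Move (c) as well and apply ($*$). We may now assume that $\mathcal C'=\mathcal C$ and that all $\theta_i$, including $\theta_k$, vanish on $S^0$. The map $g$ preserves the numbers $n_z$ by (W1). By moving (c) and using Lemma 4.6, we may also assume that $g$ fixes $S$ pointwise.

*Step 2: the points of $C_j\cap C_k$, for $1\le j<k$.* Fix a point of $C_j\cap L$, and join it to each $z\in C_j\cap C_k$ by an arc $\alpha_z$. Put
$$\gamma_z:=[g\alpha_z-\alpha_z]\in H_1(C_j\setminus S^0).$$
The images $\bar\gamma_z\in H_1(C_j)$ determine the action of $g$ on $H_1(C_j,S)$. For $i\ne j,k$, the winding number of $f_i$ along $\gamma_z$ is $\theta_i(z)$. For the transport along a loop with $\mathcal B$ fixed, $\gamma_z$ is the track of $z$.

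By moving (c), we arrange that $\bar\gamma_z$ and the $\theta_i(z)$ vanish whenever $n_z>n_{jk}$. The map $g$ fixes the class in $H_1(C_j,S)$ dual to the winding numbers of $f_k$. The boundary of this class is $\pm\operatorname{div}f_k$, so $\sum n_z\bar\gamma_z=0$. Lemma 2.2 gives $\sum n_z\theta_i(z)=0$.

Thus the sum of the $\gamma_z$ over the simple zeros of $\sigma_j$ vanishes in $H_1(C_j)$, and each $f_i$ with $i\neq j,k$ has winding number zero along it. Subtract this sum from one of the $\gamma_z$, and apply Lemma 4.6. After composing with the inverse transport, $g$ acts trivially on $H_1(C_j,S)$ and $\theta$ vanishes on $C_j\cap C_k$.

*Step 3: the points of $C_k\cap L$.* Since $\delta_{ik}=0$ and $\theta_k$ vanishes on $S^0$, we have $\sum_{P\in C_k\cap L}\theta_i(P)=0$ for each $i<k$. Let $\tau_i$ be a small loop in $L$ around one point of $C_i\cap L$. Apply Lemma 4.6 with $j=0$ and $\gamma_P:=\sum_i\theta_i(P)\tau_i$. After composing with the inverse transport, $\theta$ vanishes on $S$.

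*Step 4: the curve $C_k$.* Loops in $\mathbb A^\circ$ have transports which are the identity on $\mathcal B$, with $\theta$ vanishing on $S$. By Corollary 4.5, we can use one to make $g$ act trivially on $U$, and hence on the dual group $H_1(C_k,S)$. Now $(g,\theta)$ is trivial. ∎

*Proof of Theorem 1.1.* An equisingular deformation gives an ambient isotopy, so (1) implies (2). Proposition 3.1 shows that (2) implies (3). Lemma 2.3 and Theorem 4.1 show that (3) implies (1).

Finally, a homeomorphism of pairs acts on $H_2(\mathbb P^2)$ by $\pm1$. It therefore preserves the orientations of all components or reverses all of them. In the second case, compose it with complex conjugation. ∎

## 5. Splitting invariants and triple symbols

**Lemma 5.1.** *For a stable arrangement, $\pi_1(\mathbb C^2\setminus\mathcal C)=\mathbb Z^r$. Hence $\pi_1(\mathbb P^2\setminus\mathcal C)=\mathbb Z^r/(d_1,\dots,d_r)$.*

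*Proof.* We use induction and the notation of Section 4. Blow up $\mathbb P^2$ until $C_k$ is separated from $\mathcal B$. Its strict transform is smooth, has self-intersection $d_k(d_k-s_k)>0$, and is transverse to the total transform of $\mathcal B+L$. Under these conditions, Nori's theorem [11, Proposition 3.27] says that the kernel of $\pi_1(\mathbb C^2\setminus\mathcal C)\to\pi_1(\mathbb C^2\setminus\mathcal B)=\mathbb Z^{k-1}$ is abelian.

A meridian of $C_k$ commutes with this kernel and with the loops pushed off $C_k\setminus S$. As $\varphi$ is surjective, the meridian is central. It therefore generates the kernel, which then injects into $H_1$. So the group is abelian. ∎

**Lemma 5.2.** *Suppose that $n_z=n$ for all $z\in\mathcal B\cap C_k$. For fixed $\mathcal B$, the class $\lambda_k\in H^1(\mathcal B;\mathbb Z/n)$ of winding numbers of $f_k$ identifies the connected components of the space of such curves $C_k$ with $H^1(\mathcal B;\mathbb Z/n)$.*

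*Proof.* Data (a) and (b) amount to an $n$-th root of $\mathcal O_{\mathcal B}(d_k)$ together with an invertible section of this root on $\Xi\cap\mathcal B$. Such sections form a connected space, and so do the choices of (c). Comparison with $\mathcal O_{\mathcal B}(d_k/n)$ identifies the roots with $H^1(\mathcal B;\mathbb Z/n)$, and the root given by $F_k$ corresponds to $\lambda_k$. Now apply ($*$). ∎

In the rest of this section, all $n_z$ equal $p$, all degrees are divisible by $p$, and $d_1\geq4$. Call a tuple of classes in $H^1(\mathcal C;\mathbb Z/p)$ *independent* if, on each $C_j$, its members together with the $\lambda_i$ ($i\ne j$) are linearly independent.

**Lemma 5.3.** *Let $(\mu_1,\dots,\mu_t)$ and $(\mu_1',\dots,\mu_t')$ be independent tuples. Suppose that on each component they have the same cup products among themselves and with the $\lambda_i$. Then the transport along some loop carries one tuple to the other.*

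*Proof.* Write $\mathcal C=\mathcal B+C_k$. If $k\geq 2$, apply induction to the tuples $(\lambda_k,\mu_1,\dots,\mu_t)$ and $(\lambda_k,\mu_1',\dots,\mu_t')$ on $\mathcal B$. The resulting loop fixes $\lambda_k$, so it lifts to a loop by Lemma 5.2. Thus we may assume that $\mu_a$ and $\mu_a'$ agree on $\mathcal B$ for all $a$.

For $w\in U/pU$, let $w^*\in H^1(\mathcal C;\mathbb Z/p)$ be the class given by intersection with $w$. These are exactly the classes which vanish on $\mathcal B$. Suppose that $\mu_a=\mu_a'$ for $a<b$, and write $\mu_b'=\mu_b+v^*$. Let $K\subset U/pU$ be the common kernel of the $\lambda_i$ ($i<k$) and the $\mu_a$ ($a<b$). Then $K\subset V/pV$, and $v\in K$ by the assumption on cup products.

Let $w\in K$ with $\mu_b(w)\ne0$, and lift it to $V$. If $p$ is odd, Proposition 4.4 realizes the powers of $T_w^2$. If $p=2$, we can arrange $q(w)=1$ by adding a loop at infinity modulo $2$; this changes neither $w^*$ nor the $\mu_a(w)$. Then Proposition 4.4 realizes $T_w$. In both cases, some loop in $\mathbb A^\circ$ carries $\mu_b$ to $\mu_b+w^*$ and fixes the $\mu_a$ with $a<b$.

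If $\mu_b(v)\neq0$, take $w=v$. Otherwise, independence gives $w\in K$ with $\mu_b(w)\ne0$ and $\mu_b'(w)\ne0$. Use first $w$ and then $v-w$, which is possible because $(\mu_b+w^*)(v-w)=-\mu_b'(w)$. Induction on $b$ completes the proof. ∎

*Proof of Theorem 1.2.* (1) The cup product on $C_j$ is the Weil pairing, up to a universal sign. For functions $a,b$ with divisors $pD,pE$, that pairing is
$$\prod_z(-1)^{pD_zE_z}\big(a^{E_z}/b^{D_z}\big)(z)$$
by [8]. For $a=f_i$ and $b=f_k$ on $C_j$, this equals
$$(-1)^{d_id_jd_k/p}\ \frac{\prod_{z\in C_j\cap C_k}f_i(z)}{\prod_{z\in C_i\cap C_j}f_k(z)}\ \frac{R_{kj}^{\,d_i/p}}{R_{ij}^{\,d_k/p}} .$$
Multiply over the cyclic permutations of $(i,j,k)$. The middle factors cancel. By (2.1), what remains is the sixth power of $(-1)^{d_id_jd_k/p}$, which is $1$.

(2) We construct the components one at a time. By Lemma 5.2, the restrictions of $\lambda_k$ to the $C_j$ with $j<k$ can be chosen freely. The classes on $C_j$ with prescribed products with the $k-2$ earlier $\lambda_i$ form an affine space of dimension $2\operatorname{genus}(C_j)-(k-2)>k-2$. So one of them is independent of these $\lambda_i$. On $C_k$ the earlier $\lambda_i$ are independent because $\varphi$ is surjective, and their products have the required values by (1). This proves existence.

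Now take two non-split arrangements with the same symbols. By induction and ($*$), we may assume that their first $r-1$ components coincide. Lemma 5.3 carries one class $\lambda_r$ to the other, and Lemma 5.2 then joins the two curves.

Each triple of indices contributes two free symbols, and complex conjugation changes the sign of every symbol. The counts follow from Theorem 1.1.

(3) By Lemma 5.1, the meridians identify all the fundamental groups. For a non-split arrangement, the winding numbers map $H_1(C_j\setminus S)$ onto $\mathbb Z^{r-1}$, since the image contains $p\mathbb Z^{r-1}$ and is everything modulo $p$. So each $C_j$ has irreducible preimage in every Galois cover, and it gives a single vertex of the $G$-combinatorial type.

The part of the cover near a singular point depends only on the images in $G$ of the two meridians. Hence the graph and its $G$-action are the same for all non-split arrangements. So are the weights, which are computed in [17, Section 4] from the decomposition groups and these local data. ∎

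## 6. Curves with the same boundary data

Let $p$ be an odd prime. Choose a stable combinatorics with three components such that:

- $d_1\equiv d_2\equiv p\pmod{p^2}$, and $2p^2d_1$ divides $d_3$;
- $n_z=p$ on $C_1\cap C_2$, and $n_z=p^2$ at the singular points on $C_3$.

Fix $\mathcal B=C_1+C_2$. Choose $\mu\in H^1(\mathcal B;\mathbb Z/p^2)$ which reduces modulo $p$ to $\lambda_2$ on $C_1$ and to $\lambda_1$ on $C_2$.

**Lemma 6.1.** *If a winding equivalence $g\colon\mathcal B\to\mathcal B$ fixes $\mu$, then $\delta_{12}(g)\equiv0\pmod p$.*

*Proof.* For $P\in C_2\cap L$, choose a real number $a(P)$ such that $2\pi a(P)$ is an argument of $F_1(P)$. To an arc $\alpha$ in $C_2\setminus C_1$ from $P$ to $P'$, with $x>0$ near its ends, assign the integer
$$\frac1{2\pi}\int_\alpha d\arg f_1-a(P')+a(P).$$
Modulo $p$, this lifts $\lambda_1$ to $H^1(C_2,C_2\cap L;\mathbb Z/p)$. Do the same on $C_1$. Choose a lift $\tilde\mu\in H^1(\mathcal B,S^0;\mathbb Z/p^2)$ of $\mu$ which is compatible with these two lifts.

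Since $g$ fixes $\mu$, we have $g^*\tilde\mu-\tilde\mu=\nu\circ\partial$ for a function $\nu\colon S^0\to\mathbb Z/p^2$. On $C_2\cap L$, the differences of $\nu$ agree modulo $p$ with those of $\theta_1+a-a\circ g$. As $p\mid d_2$,
$$\sum_{C_2\cap L}\nu\equiv\sum_{C_2\cap L}\theta_1\pmod p .$$

The map $g$ also fixes the class in $H_1(C_2,S^0)$ dual to the winding numbers of $f_1$. So $\nu$ vanishes on the divisor of $f_1$ on $C_2$:
$$p\sum_{C_1\cap C_2}\nu\equiv d_1\sum_{C_2\cap L}\nu\pmod{p^2}.$$
Hence $\sum_{C_2\cap L}\theta_1\equiv\sum_{C_1\cap C_2}\nu\pmod p$. By symmetry, the same congruence holds for $\sum_{C_1\cap L}\theta_2$. ∎

Take a simple closed curve $b\subset C_2\setminus S^0$ along which $f_1$ winds once, for instance some $b_z$. Slide it across one point $P$ at infinity to obtain a disjoint curve $b'$ with winding number $1-d_1$. Write $t_b,t_{b'}$ for the Dehn twists. Let $g_0$ be $(t_b^{d_1-1}t_{b'})^2$ on $C_2$ and the identity on $C_1$.

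The effects of the two twists on winding numbers cancel, and $g_0$ acts trivially on homology modulo $2$. So $g_0$ is a winding equivalence. We can take $\theta_1(P)=\pm2(d_1-1)$ and all other values of $\theta$ on $S^0$ equal to zero. Therefore
$$\delta_{12}(g_0)\not\equiv0\pmod p.\tag{6.1}$$
By Lemma 5.2, for $0\leq a<p$ there is an arrangement $\mathcal C^{(a)}=\mathcal B+C_3^{(a)}$ with $\lambda_3=(g_0^{-a})^*\mu$.

**Lemma 6.2.** *The arrangements $\mathcal C^{(a)}$ are winding equivalent.*

*Proof.* Put $\mathcal C:=\mathcal C^{(0)}$, $\mathcal C':=\mathcal C^{(a)}$ and $g:=g_0^a$. Isotope $g$, fixing $S^0$, so that it maps $\mathcal B\cap C_3$ to $\mathcal B\cap C_3'$. The winding numbers of $f_3'\circ g$ and $f_3$ then differ by a class in $p^2H^1(\mathcal B;\mathbb Z)$. Pushing points of $\mathcal B\cap C_3$ around loops removes this difference. So $\theta_3$ is defined on $\mathcal B\setminus C_3$.

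Extend $g$ holomorphically to small discs around the marked points of $C_3$, with $x\circ g=x$ near $L$. Choose $\theta_1,\theta_2$ on these discs, compatibly with their values on $\mathcal B$. The proof of Lemma 2.2 applies on $C_1$ and $C_2$. So (2.2) and $d_1\mid d_3$ give $E_3(1,2)\in d_1\mathbb Z+d_2\mathbb Z$. By changing $\theta_1,\theta_2$ by integers near one point of $C_3\cap L$, we arrange that $E_3(1,2)=0$.

Form $\Sigma\cup\Pi$ and $\Sigma'\cup\Pi$ from $C_3$ and $C_3'$, identifying the boundaries by $g$. Extend the map $(\arg f_1,\arg f_2)\colon\Sigma\to S^1\times S^1$ over $\Pi$. The functions $\theta_1,\theta_2$ give a homotopy on the boundary, and hence an extension of the corresponding map on $\Sigma'$. By (2.3), the degrees of the two extended maps differ by $\pm E_3(1,2)=0$.

We thus have two classes in the first cohomology of each closed surface. The two pairs have the same cup product and the same values on $U_0$. Since $\varphi$ is surjective, their duals span a primitive sublattice together with $U_0$. Applying Lemma A.3 twice, we obtain a symplectic isomorphism $\Lambda\to\Lambda'$ which fixes $U_0$ and matches the pairs. Like every symplectic isomorphism fixing $U_0$, it is induced by a homeomorphism which is the identity on $\Pi$. This extends $g,\theta_1,\theta_2$ over $C_3$, so (W1) holds.

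Finally, $q_3'\circ g-q_3$ is intersection with a class in $H_1(C_3;\mathbb Z/2)$. Since $\varphi(U_0)$ has odd index, this class is represented by some $v\in V$. Since $d_3$ is even, $U_0\cap V$ contains a vector with $q=1$, so we may assume that $q(v)=0$. Compose $g$ with a homeomorphism of $\Sigma$, fixed on the boundary, which induces $T_v$. This preserves (W1) and achieves (W2). ∎

*Proof of Theorem 1.3.* Suppose that $\mathcal C^{(a)}$ deforms to $\mathcal C^{(b)}$, and let $g$ be the restriction to $\mathcal B$ of a transport. Then $g_0^{-b}gg_0^a$ fixes $\mu$. By Lemma 6.1 and (6.1), $a=b$. So the $\mathcal C^{(a)}$ lie in $p$ distinct deformation classes. By Theorem 1.1, they have at least $(p+1)/2$ distinct embedded topologies.

Let $g\colon\mathcal C\to\mathcal C'$ be a winding equivalence between two of them. After an isotopy, it extends to a homeomorphism $\Psi$ of regular neighborhoods which respects $L$. Indeed, use analytic isomorphisms near the singular points and bundle isomorphisms elsewhere.

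On $\mathscr B(\mathcal C)\setminus L$, the winding numbers of $f_i'\circ\Psi$ and $f_i$ agree on all loops near a point of $\mathcal C$. So their difference comes from a class in $H^1(\mathcal C;\mathbb Z)$. By (W1) this class vanishes on $\bigcup_{j\neq i}C_j$, so it comes from $H^1(C_i,C_i\cap\operatorname{Sing}\mathcal C;\mathbb Z)$. We remove it by rotating the normal circles of $C_i$ by a circle-valued function which equals $1$ near the singular points. This does not affect the other $f_j$.

Then $\Psi$ preserves all winding numbers. By Lemma 5.1, it commutes with the maps to $\pi_1$. ∎

## Appendix A. Symplectic lattices

Let $V$ be a lattice with an alternating form. For $\Delta\subset V$, let $\Gamma_\Delta$ be the group generated by the transvections along $\Delta$. The pair $(V,\Delta)$ is a *vanishing lattice* if $\Delta$ generates $V$, is a single $\Gamma_\Delta$-orbit, and contains two elements with product $1$.

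An isometry $T$ belongs to $\mathrm{Sp}^\sharp V$ if, for every linear form $\xi$, there is $v\in V$ with $\xi\circ T-\xi=\langle v,\cdot\,\rangle$. It belongs to $\mathrm{Sp}_2^\sharp V$ if $v$ can always be taken in $2V$. The group $\mathrm{Sp}^\sharp(V/2V)$ is defined in the same way.

**Theorem A.1** (Janssen [9, Theorems 2.5, 3.5, 3.8 and Section 4]). *For a vanishing lattice, $\Gamma_\Delta$ contains $\mathrm{Sp}_2^\sharp V$. Suppose moreover that $\Delta$ contains an $E_6$ configuration, and that a quadratic refinement $q$ of the form on $V/2V$ equals $1$ on $\Delta$. Then $\Delta$ maps onto the set of vectors of $V/2V$ which have $q=1$ and lie outside the radical, and $\Gamma_\Delta$ maps onto the stabilizer of $q$ in $\mathrm{Sp}^\sharp(V/2V)$.*

**Lemma A.2.** *Assume all hypotheses of Theorem A.1. Let $V$ be primitive in a unimodular symplectic lattice $\Lambda$, and extend $q$ to $\Lambda$. If a symplectic automorphism $T$ of $\Lambda$ preserves $q$ and satisfies $(T-1)\Lambda\subset V$, then $T|_V\in\Gamma_\Delta$.*

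*Proof.* Every linear form on $V$ is $\xi=\langle w,\cdot\,\rangle$ for some $w\in\Lambda$, and
$$\xi\circ T-\xi=\langle T^{-1}w-w,\cdot\,\rangle.\tag{A.1}$$
So $T|_V\in\mathrm{Sp}^\sharp V$. The transvections along $\Delta$ satisfy the same hypotheses as $T$. By Theorem A.1, we may therefore assume that $T$ is trivial on $V/2V$.

Let $R$ be the radical of $V/2V$. Modulo $2$, the map $T-1$ is given by a symmetric tensor $s\in R\otimes R$. Let $I$ be the isotropic space spanned by $R$ and three mutually orthogonal vectors of the $E_6$ configuration. Symmetric tensors on $I$ are dual to functions $I\to\mathbb Z/2$ of degree at most two which vanish at $0$, and $a\otimes a$ is evaluation at $a$. The form $q$ is linear on $I$. That $T$ preserves $q$ means that $s$ annihilates $(1+q)\xi$ for every linear form $\xi$.

Let $A:=\{a\in I\setminus R\mid q(a)=1\}$. It occupies at least $7/8$ of the hyperplane $\{q=1\}$. A nonzero function of degree at most two on an affine space over $\mathbb Z/2$ is nonzero on at least a quarter of the points. So such a function which vanishes on $A$ and at $0$ vanishes on the whole hyperplane, and has the form $(1+q)\xi$.

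Hence $s$ is a sum of tensors $a\otimes a$ with $a\in A$. Modulo $2$, the map $T$ is the product of the corresponding transvections, and each $a$ lifts to $\Delta$ by Theorem A.1.

We may thus assume that $(T-1)\Lambda\subset V\cap2\Lambda=2V$. Then (A.1) gives $T|_V\in\mathrm{Sp}_2^\sharp V\subset\Gamma_\Delta$. ∎

**Lemma A.3.** *Let $Y$ be a primitive sublattice of a unimodular symplectic lattice $\Lambda$, and suppose that $Y^\perp$ contains a unimodular sublattice of rank $10$. Let $w,w'\in\Lambda$ be primitive in $\Lambda/Y$, with $w-w'\in Y^\perp$. Then a symplectic automorphism which fixes $Y$ pointwise carries $w$ to $w'$.*

*Proof.* If $u\in Y^\perp$ and $\langle w,u\rangle=\pm1$, then $T_u$ or its inverse carries $w$ to $w+u$.

By primitivity, there are $u,u'\in Y^\perp$ with $\langle w,u\rangle=\langle w',u'\rangle=1$. Choose $a,b\in Y^\perp$ orthogonal to $w,w',u,u'$, with $\langle a,b\rangle=1$. Adding $u+a$ and then $-u$ carries $w$ to $w+a$. Likewise, $w'$ can be carried to $w'+cb$ for any integer $c$. Choose $c$ so that $\langle w+a,w'+cb\rangle=1$, and use the transvection along the difference of these two vectors. ∎
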